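# Products of Selection Functions and the Provably Recursive Functionals of Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spector's bar recursion defines all provably recursive functionals of classical analysis up to type level 2, and no further. We determine these functionals at every finite type. Up to level 4 they are exactly the continuous functionals definable in system $T$ from the implicitly controlled product of selection functions and one search operator. At level 5 this fails. What is missing is a modified realizer for classical quantifier-free choice. We construct one, as a product of quantifiers indexed by a higher type, and show that its instance at type $k$ suffices exactly up to level $k+3$. The defining equations also characterise the Kleene–Kreisel functionals among extensional type structures.

## 1. Introduction

Spector [16] extended Gödel's dialectica interpretation from arithmetic to analysis by adding bar recursion to system $T$. In the form given to it by Howard [9], his theorem interprets Peano arithmetic in all finite types, $\mathrm{PA}^\omega$, together with *dependent choice*

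$$\mathrm{DC}:\quad \forall n\forall x\exists y\,A(n,x,y)\to\forall x\exists f\,\big(f0=x\wedge\forall n\,A(n,fn,f(n+1))\big)$$

and *quantifier-free choice*, of which we need the instances

$$\mathrm{QF\text{-}AC}^X:\quad \forall x^X\exists m^{\mathbb N}P(x,m)\to\exists f\,\forall x\,P(x,fx).$$

As a consequence, a functional of type level at most 2 is provably recursive in analysis if and only if it is bar recursive.

The realizability interpretation of DC [1, 3] uses a stronger scheme, modified bar recursion. Escardó and Oliva [6] showed that the two schemes correspond to two iterations of the binary product of selection functions: the *explicitly controlled* product $\mathsf{eps}$ and the *implicitly controlled* product $\mathsf{ips}$. All the variants they consider fall into one of these two classes, and Powell [15] placed further schemes in the second.

These results compare schemes with one another. They do not say which functionals the schemes define, or whether a stronger scheme remains to be found. Spector's characterisation gives no answer, since it breaks down at level 3: the fan functional is provably recursive but not Kleene computable [7], whereas $\mathsf{eps}$ is Kleene computable.

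In this paper we extend the characterisation to all finite types. We work in the Kleene–Kreisel continuous functionals, and write $\mathsf{mod}$ for the search that finds the point after which a convergent sequence of numbers is constant. We introduce a third, *densely controlled*, product $\mathsf{dpq}^k$ and show that:

- The provably recursive functionals of level at most 4 are exactly those definable in $T+\mathsf{ips}+\mathsf{mod}$. This is false at level 5.
- The product $\mathsf{dpq}^k$ interprets classical $\mathrm{QF\text{-}AC}^k$ via modified realizability.
- Adding $\mathsf{dpq}^k$ gives exactly the provably recursive functionals up to level $k+3$. Hence $T+\mathsf{ips}+\mathsf{mod}+\mathsf{dpq}$ defines precisely the provably recursive functionals of analysis, at all finite types.
- The resulting hierarchy is strict, and no collection of functionals of bounded level can replace $\mathsf{dpq}$.
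- The continuous functionals are the only extensional model of the equations for $\mathsf{ips}$ and $\mathsf{dpq}$ that contains all number-theoretic functions and is closed under minimisation.

The closest earlier positive results are the definition of the fan functional from modified and Kohlenbach's bar recursion [4], and Normann's theorem [14] that every computable continuous functional is PCF-definable. Normann's programs pass through partial functionals. We take from them the idea of testing a neighbourhood at a point supplied by a recursive call, and carry it out with total functionals only. We also use Kreisel's normal form for analytical formulas [11] and Grilliot's trick [8]. The counting of quantifiers in our negative result follows Normann's work on nonobtainable functionals [13].

## 2. Preliminaries

We first fix the model, and then recall the product of selection functions and its use in realizability.

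### 2.1. Continuous functionals

Types are built from $\mathbb N$ and $\mathbb B$ by products, function spaces and finite sequences. Only function spaces raise the level. The pure types are $0=\mathbb N$ and $k+1=(k\to\mathbb N)$. Every type of level at most $k$ is a $T$-definable retract of type $k$. We use this freely to pass between pure and general types.

Let $D_k$ be the Scott domain of partial continuous functionals of type $k$. The following facts are standard [2, 12].

- Compact elements are coded by numbers, with primitive recursive order, consistency, joins and application. We arrange that every number is a code. A compact element of $D_{k+1}$ is the join of a finite consistent set $\sigma$ of step functions $p\mapsto v$.
- The set $\mathrm{Ct}_k$ of *continuous functionals* consists of the total elements of $D_k$, consistent ones being identified.
- For compact $p$, the set $V_p$ of functionals with a representative above $p$ is non-empty. Moreover $F\in V_\sigma$ if and only if $F$ is constantly $v$ on $V_p$ for each $p\mapsto v$ in $\sigma$.
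- Every sequence of continuous functionals of one type is continuous. Every $q\colon X^{\mathbb N}\to\mathbb N$ in $\mathrm{Ct}$ depends, at each point, on a finite initial segment only.

A function $\beta\colon\mathbb N\to\mathbb N$ *names* the element $\bigsqcup_m\beta[m]$ of $D_k$. Here $\beta[0]=\bot$, and $\beta[m+1]$ is $\beta[m]\sqcup\beta(m)$ if this join exists, and $\beta[m]$ otherwise. Totality of the named element is expressed by the formulas

$$\mathrm{Tot}_0(\beta)\equiv\exists m\,(\beta[m]\ne\bot),\qquad \mathrm{Tot}_{k+1}(\beta)\equiv\forall\gamma\,\big(\mathrm{Tot}_k(\gamma)\to\exists m\ \beta[m](\gamma[m])\neq\bot\big).$$

For $k\ge1$ the formula $\mathrm{Tot}_{k+1}$ is $\Pi^1_k$. By *analysis* we mean the theory $Z$ of second-order arithmetic with the schemes of comprehension and dependent choice. It is contained in $\mathrm{PA}^\omega+\mathrm{DC}$.

**Definition 2.1.** A functional in $\mathrm{Ct}_k$ is *provably recursive* if it has a primitive recursive name $\varphi$ such that $Z\vdash\mathrm{Tot}_k(\varphi)$.

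The facts above, and the totality of each term of $T$, are provable in $Z$ type by type (cf. [17]). So the provably recursive functionals are closed under $T$-definability. When a statement is to be verified in $Z$, we indicate this after its number.

Definability always means equality in $\mathrm{Ct}$ with a closed term. We write $+\,\mu$ for closure under the rule that forms $\lambda x.\mu m\,(t(x,m)=0)$ from $t$, provided the search succeeds for all $x$.

### 2.2. Finite approximations

Define *truncations* at pure types by $(n)_j=\min(n,j)$ and $(F)_j(x)=(F((x)_j))_j$. The range $X_j$ of $(\cdot)_j$ is finite, and $X_j\subseteq X_{j+1}$. Fix, at each pure type, a $T$-definable list $d_0,d_1,\dots$ of $\bigcup_jX_j$ in which every element occurs infinitely often. An index of $(x)_j$ in this list is $T$-definable from $x$ and $j$. At other types, $(d_n)$ is the image of this list under the retraction.

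Let $b(p)$ be the largest number occurring hereditarily in the compact element $p$, or $0$ if there is none.

**Lemma 2.2** ($Z$). *If $x\in V_p$ and $j\ge b(p)$, then $(x)_j\in V_p$. The relation $d_n\in V_p$ is primitive recursive.*

*Proof.* By induction on the type, type 0 being clear. If $F\in V_\sigma$, the step $p\mapsto v$ is in $\sigma$ and $x\in V_p$, then $(F)_j(x)=\min(F((x)_j),j)=v$. If $d\in X_j$ with $j\ge b(\sigma)$, then $d(x)=d((x)_j)$. So $d$ is constantly $v$ on $V_p$ if and only if it is so on the finite set $V_p\cap X_j$. ∎

We write $e_p$ for the first listed element of $V_p\cap X_{b(p)}$.

**Definition 2.3** ($\mathsf{mod}$). For $Q\in\mathrm{Ct}_2$, let $\mathsf{mod}(Q)$ be the least $M$ such that $Q(0^m1^\infty)=Q(0^\infty)$ for all $m\ge M$.

This is a single $\mu$-search. Let $\gamma_M(i)$ be $1$ if $Q(0^m1^\infty)\ne Q(0^\infty)$ for some $m\in[M,i]$, and $0$ otherwise. Then $\mathsf{mod}(Q)=\mu M\,(Q(\gamma_M)=Q(0^\infty))$. In particular $\mathsf{mod}$ is provably recursive.

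**Lemma 2.4** ($Z$). *At each type $X$ there is a term $\iota$ of $T+\mathsf{mod}$ such that $Q(d_{\iota(Q,x)})=Q(x)$ for all $Q\colon X\to\mathbb N$ and $x\colon X$.*

*Proof.* We may assume $X$ is pure. Let $\tau(x,\gamma)$ be $(x)_j$ if $j$ is the first position with $\gamma(j)\neq0$, and $x$ if there is none. This is $T$-definable: by bounded search at type 0, and by $\tau(F,\gamma)(y)=\tau(F(\tau(y,\gamma)),\gamma)$ at higher types. Take an index of $(x)_j$ for $j=\mathsf{mod}(\lambda\gamma.Q(\tau(x,\gamma)))$. ∎

### 2.3. Selection functions and realizability

As in [6], $*$ is concatenation, $[\alpha](n)$ is the initial segment of $\alpha$ of length $n$, and $q_s(\alpha)=q(s*\alpha)$. Given selection functions $\varepsilon_n\colon(X\to\mathbb N)\to X$ and $q\colon X^{\mathbb N}\to\mathbb N$, the *implicitly controlled product* is specified by

$$\mathsf{ips}_n(\varepsilon)(q)=c*\mathsf{ips}_{n+1}(\varepsilon)(q_c),\qquad c=\varepsilon_n\big(\lambda x.\,q_x(\mathsf{ips}_{n+1}(\varepsilon)(q_x))\big).\tag{ips}$$

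By $T+\mathsf{ips}$ we mean $T$ with this product at all types $X$. The outcome $G(s)=q(s*\mathsf{ips}_{|s|}(\varepsilon)(q_s))$ satisfies

$$G(s)=G\big(s*\varepsilon_{|s|}(\lambda x.G(s*x))\big).\tag{1}$$

The usual proof of totality shows that $\mathsf{ips}$ is provably recursive. Take the least solution in the domains, with $\varepsilon$ and $q$ total. By (1), if $G(s)$ is undefined for a total $s$, then so is $G(s*x)$ for some total $x$. Dependent choice then yields a path at which $q$ is not continuous.

Let $I\subseteq\mathbb N$. An *$I$-realizer* of $A$ is an element of $\mathrm{Ct}$ that modified realizes the negative translation of $A$, when the realizers of $\bot$ are the members of $I$. For decidable $P$, an $I$-realizer of $\exists m\,P(m)$ amounts to a quantifier $\kappa\colon(\mathbb N\to\mathbb N)\to\mathbb N$ such that

$$\kappa(c)\in I\quad\text{whenever }c(m)\in I\text{ for all }m\text{ with }P(m).$$

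We write this as $\kappa\Vdash_IP$. Berger and Oliva [3] proved the following for modified bar recursion, which is $T$-definable from $\mathsf{ips}$ by [6].

**Theorem 2.5.** *If $\mathrm{PA}^\omega+\mathrm{DC}$ proves $A$ from finitely many closed hypotheses, then there is a term of $T+\mathsf{ips}$ which, for every $I$, maps $I$-realizers of the hypotheses to an $I$-realizer of $A$.*

## 3. Densely Controlled Product

Theorem 2.5 omits quantifier-free choice, which the dialectica interpretation handles at no cost. To realize it we need a double negation shift over an arbitrary type $X$:

$$\forall x^X\,\neg\neg\exists m\,P(x,m)\ \to\ \neg\neg\,\forall x^X\,(\exists m\,P(x,m)\vee\bot).$$

We code the sum $\mathbb N+\mathbb N$ in $\mathbb N$, with injections $\mathsf{inl}$ and $\mathsf{inr}$.

**Definition 3.1.** Let $P\colon X\times\mathbb N\to\mathbb B$. A functional $Y\colon X\to\mathbb N+\mathbb N$ is *$I$-good* if each $Y(x)$ is either $\mathsf{inl}\,m$ with $P(x,m)$, or $\mathsf{inr}\,r$ with $r\in I$. A functional $\mathsf D$ *realizes the shift at $X$* if, for all $I$, $P$, $\kappa$ and $q$, we have $\mathsf D(P,\kappa,q)\in I$ whenever

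1. $\kappa_x\Vdash_IP(x,\cdot)$ for all $x$, and
2. $q(Y)\in I$ for all $I$-good $Y$.

Thus $\mathsf D$ turns an $X$-indexed family of quantifiers into a quantifier on a function space. A realizer at $X$ gives one at any retract $\rho\colon X\to X'$ with section $e$, by passing to $P(\rho x,m)$, $\kappa_{\rho x}$ and $\lambda Y.q(Y\circ e)$.

**Definition 3.2** ($\mathsf{dpq}$). Let $X$ be the pure type $k$. Put

$$c_{x,r}(m)=\begin{cases}r&\text{if }P(x,m)\\0&\text{otherwise,}\end{cases}\qquad Y_{n,r}(x)=\begin{cases}\mathsf{inl}\,m&\text{for the least }m<n\text{ with }P(x,m)\\ \mathsf{inr}\,r&\text{if there is none,}\end{cases}$$

and $\psi_n(r)=\kappa_{d_n}(c_{d_n,\,q(Y_{n,r})})$. The *densely controlled product of quantifiers* is specified by

$$\mathsf{dpq}^k_n(P,\kappa,q)=\psi_n\big(\mathsf{dpq}^k_{n+1}(P,\kappa,q)\big).\tag{dpq}$$

It has level $k+3$. The equation describes the infinite composition $\psi_0(\psi_1(\cdots))$. This terminates because of $q$ if every $x$ has a witness, and because of $\kappa$ otherwise.

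**Theorem 3.3** ($Z$). *For all continuous $P,\kappa,q$, infinitely many $\psi_n$ are constant, so* (dpq) *has exactly one solution. The functional $\mathsf{dpq}^k$ is provably recursive, and $\mathsf{dpq}^k_0$ realizes the shift at $k$.*

*Proof.* Take total representatives of $P,\kappa,q$. Read $c_{x,r}$ and $Y_{n,r}$ in the domains, allowing $r=\bot$, with $\mathsf{inr}\,\bot=\bot$. A *certificate at $n$* is a compact $p$ such that $d_n\in V_p$ and

$$v=\kappa_p\big(c_{p,\,q(Y_{n,\bot})}\big)$$

is defined. By monotonicity $\psi_n$ is then constantly $v$. We show that there are certificates at infinitely many $n$, and that $I$ is non-empty if conditions 1 and 2 hold. Consider two cases.

If $\forall x\exists m\,P(x,m)$, then the $Y_{n,\bot}$ increase to a total element $Y$. So $q(Y_{n,\bot})$ is defined for all large $n$. For such $n$, the expression for $v$ is defined with a total representative of $d_n$ in place of $p$, and hence with some compact element below it. Also $Y$ is $I$-good, so condition 2 gives $q(Y)\in I$.

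Otherwise take a total $x$ with no witness. Then $c_{x,\bot}$ is total, so $\kappa_p(c_{p,\bot})$ is defined for some compact $p\sqsubseteq x$. This $p$ is a certificate at each of the infinitely many $n$ with $d_n\in V_p$. Also condition 1 gives $\kappa_x(\lambda m.0)\in I$.

It follows that the unique solution is $\psi_n(\cdots\psi_{n'-1}(v)\cdots)$, where $v$ is the value of any certificate at any $n'\ge n$. A certificate and the remaining finite calculation can be found by searching through compact approximations of the arguments. The search succeeds on all total arguments, and its result depends only on the functionals they represent. This gives a recursive name, and the argument just given proves its totality in $Z$.

Finally, under conditions 1 and 2 each $\psi_n$ maps $I$ into $I$, because $Y_{n,r}$ is $I$-good for $r\in I$. Since $I$ is non-empty, a constant $\psi_n$ has its value in $I$. Hence $\mathsf{dpq}^k_0(P,\kappa,q)\in I$. ∎

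### 3.1. Realizability interpretation of quantifier-free choice

Let $\mathcal A_1$ be $\mathrm{PA}^\omega+\mathrm{DC}$, with a constant for $\mathsf{mod}$ and with all universal sentences true in $\mathrm{Ct}$ as axioms. These include Lemma 2.4 and the equations $Q(\rho(e\,x))=Q(x)$ for retractions. Let $\mathcal T_1=T+\mathsf{ips}+\mathsf{mod}$. For $k\geq2$ put

$$\mathcal A_k=\mathcal A_1+\mathrm{QF\text{-}AC}^k,\qquad\mathcal T_k=\mathcal T_1+\mathsf{dpq}^k.$$

**Theorem 3.4.** *For $k\ge1$, every theorem of $\mathcal A_k$ has a term of $\mathcal T_k$ which is an $I$-realizer of it for all $I$. Any realizer of the shift at $k$ may be used in place of $\mathsf{dpq}^k$.*

*Proof.* By Theorem 2.5 it suffices to realize the new axioms. A true universal sentence translates to $\forall x((P\to\bot)\to\bot)$, and is realized by $\lambda x\lambda r.r$.

For $\mathrm{QF\text{-}AC}^k$ we are given $\kappa_x\Vdash_IP(x,\cdot)$. We are also given $g$ such that $g(f,\rho)\in I$ whenever $\rho$ realizes $\forall x((P(x,fx)\to\bot)\to\bot)$. We must produce a member of $I$. For $Y\colon X\to\mathbb N+\mathbb N$ define

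$$(f_Yx,\ \rho_Y(x,r))=\begin{cases}(m,r)&\text{if }Yx=\mathsf{inl}\,m\\(0,r')&\text{if }Yx=\mathsf{inr}\,r'.\end{cases}$$

Then $q(Y)=g(f_Y,\rho_Y)$ lies in $I$ for all $I$-good $Y$. So $\mathsf D(P,\kappa,q)\in I$ for any realizer $\mathsf D$ of the shift. ∎

## 4. Defining the Provably Recursive Functionals

Realizability extracts values from proofs of $\forall\exists$ statements. A proof of $\mathrm{Tot}(\varphi)$ tells us how to compute from a *name* of the argument, whereas a term receives only the argument itself. In this section we bridge that gap.

### 4.1. Names with witnesses

Let $W_j$ be the type $1\times j$, whose elements we write as $w=(\beta,z)$. The first lemma is Kreisel's normal form, with attention to the choice principles used.

**Lemma 4.1.** *For each $j\ge1$ there is a decidable predicate $E_j(w,n)$ of $T$ such that*

$$\mathrm{Tot}_j(\beta)\ \leftrightarrow\ \exists z\forall n\,\neg E_j((\beta,z),n)\tag{2}$$

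*is provable in $\mathcal A_k$ whenever $j\le k+1$. It is also provable in $Z$, with $z$ ranging over $\mathrm{Ct}_j$.*

*Proof.* For $j=1$, totality says $\forall n\exists m\,(\beta[m](n)\ne\bot)$. Let $E_1((\beta,z),n)$ be $\beta[zn](n)=\bot$, and use countable choice.

Assume (2) for $j$. For $u=(\gamma,z')$ in $W_j$ put

$$R(\beta,u,m)\equiv E_j(u,m)\vee\beta[m](\gamma[m])\ne\bot.$$

Then $\mathrm{Tot}_{j+1}(\beta)$ is equivalent to $\forall u\exists m\,R(\beta,u,m)$. By quantifier-free choice at level $j$ this is equivalent to $\exists z\forall u\,R(\beta,u,zu)$. By Lemma 2.4 we may restrict $u$ to the $d_n$. So we take $E_{j+1}((\beta,z),n)\equiv\neg R(\beta,d_n,z\,d_n)$. In $\mathrm{Ct}$ the choice is made by a $\mu$-search, provably in $Z$.

It remains to see that for $j=1$ the choice can be made in $\mathcal A_1$. Regard $u$ as a single function. Each $R(\beta,u,m)$ depends on finitely many of its values. Call a finite sequence $s$ *solved* if some $z$ satisfies $R(\beta,u,zu)$ for all $u$ extending $s$. Every $u$ has a solved initial segment, with $z$ constant. If every $s*i$ is solved, choose solutions $z_i$. Then $\lambda u.z_{u(|s|)}(u)$ solves $s$. So if the empty sequence were unsolved, DC would give a $u$ with no solved initial segment. ∎

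Fix $j\geq 1$ and drop it from $E_j$ and $W_j$. For $w=(\beta,z)$ write $p^w_m=\beta[m]$.

**Lemma 4.2.** *There is a provably recursive $L\colon W\times\mathbb N^{\mathbb N}\to\mathrm{Ct}_j$, of level $j+1$, such that:*

1. *$L(w,\gamma)$ depends only on $w$ and on the position and value of the first non-zero entry of $\gamma$.*
2. *$L(w,0^m*(i+1)*\gamma)=d_i$, provided $d_i\in V_{p^w_m}$ and $\forall n\le m\,\neg E(w,n)$.*

*Proof.* We generate a name for $L(w,\gamma)$. At stage $m$, output $\beta(m)$ unless $E(w,m)$ holds or $\gamma(m)\neq0$. At the first stage where one of these happens, continue instead with a name of an element of $V_{p^w_m}$. This element is $d_i$ if $\gamma(m)=i+1$ and $d_i\in V_{p^w_m}$, and is $e_{p^w_m}$ otherwise. Its representatives are consistent with $p^w_m$, so the output names it. If there is no such stage, the output is $\beta$, which is total by (2). ∎

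Now let $\varphi$ name $\Phi\in\mathrm{Ct}_{j+2}$. For $\alpha,h\colon\mathbb N\to\mathbb N$ define two decidable predicates:

- $P_\alpha(w,n)$ says that $E(w,n)$ holds or $\alpha(p^w_n)=0$.
- $C_{\alpha,h}(\sigma,m)$ says that $\sigma$ is a finite set of steps $p\mapsto h(p)$ with $\alpha(p)=0$, and that either $\sigma$ is inconsistent or $\varphi[m](\bigsqcup\sigma)\neq\bot$.

**Lemma 4.3.** *Over $\mathcal A_1$, the formulas $\mathrm{Tot}_{j+2}(\varphi)$ and (2) imply*

$$\forall\alpha,h\ \big(\forall w\exists n\,P_\alpha(w,n)\to\exists\sigma,m\ C_{\alpha,h}(\sigma,m)\big).\tag{3}$$

*Proof.* We may assume that all the finite sets $\sigma$ are consistent, so that the steps $p\mapsto h(p)$ with $\alpha(p)=0$ have a join. If $\mathrm{Tot}_j(\beta)$, then (2) and the premise give an $n$ with $\alpha(\beta[n])=0$. So the join is total. The element named by $\varphi$ is therefore defined on it, and hence some $\varphi[m]$ is defined on a finite part of it. ∎

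We call $t$ a *transfer* for $\varphi$ if it is an $I$-realizer of (3) for all $I$. Explicitly, $t(\alpha,h,\kappa,g)\in I$ whenever

- $\kappa_w\Vdash_IP_\alpha(w,\cdot)$ for all $w$, and
- $g(\sigma,m)\in I$ for all $\sigma,m$ with $C_{\alpha,h}(\sigma,m)$.

### 4.2. From realizers to values

For $F\in\mathrm{Ct}_{j+1}$ let $F_r(x)=F((x)_r)$. This functional is $T$-definable from $r$ and the finite table of $F$ on $X_r$. So $\Phi(F_r)=\Phi^*(r,\text{table})$ for a number-theoretic function $\Phi^*$ which is $T$-definable from $\Phi$.

**Theorem 4.4.** *Let $t$ be a transfer for a name of $\Phi\in\mathrm{Ct}_{j+2}$. Then $\Phi$ is $T$-definable from $t$, $L$, $\Phi^*$, $\mathsf{mod}$ and $\mathsf{ips}$ at $X=\mathbb N$.*

*Proof.* Fix $F$. By continuity, $\Phi$ is constant on some $V_\sigma$ containing $F$. By Lemma 2.2, $F_r\in V_\sigma$ for $r\ge b(\sigma)$. Let $a$ be least such that $\Phi(F_r)=\Phi(F)$ for all $r\ge a$, and put

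$$I=\{r: r\ge a\}.$$

It suffices to define a member $r$ of $I$ uniformly in $F$, since $\Phi^*$ then gives $\Phi(F)$. The number $a$ occurs only in the verification.

Let $\mathrm{Const}(p,r)$ say that $F$ is constant on $V_p\cap X_{\max(r,b(p))}$. This is decidable by a term in $F$, and remains true when $r$ is decreased. Write $S(p)$ for $\mathrm{Const}(p,a)$, and let $h(p)=F(e_p)$. Call a finite or infinite sequence $\alpha$ *sound* if, at each position $p$,

- $\alpha(p)=0$ implies $S(p)$, and
- $\alpha(p)=r+1$ and $S(p)$ together imply $r\in I$.

We first turn a sound infinite sequence into a member of $I$, by supplying the two arguments $g$ and $\kappa$ of the transfer.

*(i) The argument $g$.* Let $g(\sigma,m)$ be the maximum of the $b(p)$ for $p\mapsto v$ in $\sigma$, or $0$ if $\sigma$ is empty. Suppose that $\alpha$ is sound and $C_{\alpha,h}(\sigma,m)$ holds, but $g(\sigma,m)<a$.

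Take $r\in\{a-1,a\}$, a step $p\mapsto h(p)$ of $\sigma$, and $x\in V_p$. By Lemma 2.2, both $(x)_r$ and $e_p$ lie in $V_p\cap X_a$. Since $S(p)$ holds, $F_r(x)=h(p)$. Thus $\sigma$ is consistent and $F_{a-1},F_a\in V_\sigma$. As $\varphi[m]$ is defined on $\bigsqcup\sigma$, we get $\Phi(F_{a-1})=\Phi(F_a)$. This contradicts the minimality of $a$. Hence $g(\sigma,m)\in I$.

*(ii) The argument $\kappa$.* Given $\alpha$, $w$ and $c\colon\mathbb N\to\mathbb N$, write $p_m$ for $p^w_m$ and put

$$r_m=\begin{cases}c(n)&\text{for the least }n\le m\text{ with }P_\alpha(w,n)\\ \alpha(p_m)-1&\text{if there is none,}\end{cases}$$

$$\delta(m)\ \equiv\ \forall n\le m\,\neg E(w,n)\ \wedge\ \neg\mathrm{Const}(p_m,r_{m+1}).$$

If $\delta(m)$ holds, find by bounded search $d_i,d_{i'}\in V_{p_m}$ with $F(d_i)\ne F(d_{i'})$, and set $u(m)=i+1$ and $u'(m)=i'+1$. Otherwise set $u(m)=u'(m)=1$. Using pointwise products of sequences, define

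$$Q(\gamma)=\begin{cases}1&\text{if }F(L(w,\gamma\cdot u))\ne F(L(w,\gamma\cdot u'))\\0&\text{otherwise.}\end{cases}$$

Clearly $Q(0^\infty)=0$. By Lemma 4.2, $Q(0^m1^\infty)=1$ if and only if $\delta(m)$. So $\delta(m)$ fails for all $m\ge M$, where $M=\mathsf{mod}(Q)$. Define

$$\kappa^\alpha_w(c)=r_M.$$

We claim that $\kappa^\alpha_w\Vdash_IP_\alpha(w,\cdot)$ when $\alpha$ is sound. Assume that $c(n)\in I$ for all $n$ with $P_\alpha(w,n)$. Call $m$ *safe* if $S(p_m)$ holds or $P_\alpha(w,n)$ holds for some $n\le m$. We have three facts.

- If $m$ is safe, then $r_m\in I$. In the first case of the definition of $r_m$ this is the assumption on $c$. In the second case $S(p_m)$ holds and $\alpha(p_m)\ne0$, so soundness applies.
- All large $m$ are safe. This is clear if some $E(w,n)$ holds. Otherwise the first component of $w$ is a total name by (2), so $F$ is constant on $V_{p_m}$ for all large $m$.
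- If $m+1$ is safe and $\delta(m)$ fails, then $m$ is safe. Either $E(w,n)$ holds for some $n\le m$, or $\mathrm{Const}(p_m,r_{m+1})$ holds. In the latter case $r_{m+1}\ge a$ gives $S(p_m)$.

By downward induction $M$ is safe, so $r_M\in I$. This proves the claim.

*(iii) The product.* Let $q(\alpha)=t(\alpha,h,\kappa^\alpha,g)$. By (i) and (ii), $q(\alpha)\in I$ for every sound $\alpha$. Take the selection functions $\varepsilon_p(f)=f(0)+1$. Equation (1) becomes

$$G(s)=G\big(s*(G(s*0)+1)\big).$$

We show that $G(\langle\,\rangle)\in I$. Suppose that $s$ is sound and $G(s)\notin I$. If $S(|s|)$ holds and $G(s*0)\notin I$, extend $s$ by $0$. Otherwise extend it by $G(s*0)+1$. In both cases the extension is sound and its outcome is not in $I$.

So if $G(\langle\,\rangle)\notin I$, there is a sound infinite $\alpha$ with $G([\alpha](n))\notin I$ for all $n$. But continuity of $q$ gives $G([\alpha](n))=q(\alpha)\in I$ for large $n$, a contradiction. Hence $r=G(\langle\,\rangle)$ is the required number. ∎

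### 4.3. The characterisation

**Theorem 4.5.** *Let $k\ge1$. A continuous functional of level at most $k+3$ is provably recursive if and only if it is definable in $\mathcal T_k$.*

*Proof.* All constants of $\mathcal T_k$ are provably recursive, by Section 2 and Theorem 3.3. This gives one direction. For the other we use induction on the level, and may assume that the type is pure.

Levels below 2 reduce to level 2. Let $\varphi$ be a provably total name of $\Phi\in\mathrm{Ct}_2$. Then $\mathcal A_1$ proves that for every $f$ there is an $m$ such that $\varphi[m]$ is defined on the compact element given by $[f](m)$. Apply Theorem 3.4 with $I$ the set of such $m$. The realizer, applied to $f$ and the identity function, returns such an $m$. From it we read off $\Phi(f)$.

Now let $\Phi$ have type $j+2$, where $1\le j\le k+1$, and a provably total name $\varphi$. By Lemmas 4.1 and 4.3, $\mathcal A_k$ proves (3). By Theorem 3.4 there is a transfer for $\varphi$ in $\mathcal T_k$. The functionals $L$ and $\Phi^*$ are provably recursive and have level at most $j+1$, so they are in $\mathcal T_k$ by the induction hypothesis. Theorem 4.4 now puts $\Phi$ in $\mathcal T_k$. ∎

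**Corollary 4.6.** *The provably recursive functionals of analysis, at all finite types, are exactly those definable in $T$ from $\mathsf{ips}$, $\mathsf{mod}$ and the $\mathsf{dpq}^k$. Up to level 4, $\mathsf{ips}$ and $\mathsf{mod}$ suffice.*

In particular, any recursion scheme of level at most 4 whose termination is provable in analysis reduces to $\mathsf{ips}$ and $\mathsf{mod}$. No inspection of its defining equation is needed. We also obtain that our realizer of the shift is the weakest possible.

**Corollary 4.7.** *The functional $\mathsf{dpq}^k$ is $T$-definable from $\mathsf{ips}$, $\mathsf{mod}$ and any realizer of the shift at $k$.*

*Proof.* It is provably recursive and has level $k+3$. By the last sentence of Theorem 3.4, the proof of Theorem 4.5 works with any realizer. ∎

## 5. Further Results

We show that the levels in Theorem 4.5 are optimal, and then that the equations determine their model.

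### 5.1. The hierarchy is strict

Fix $k\geq1$ and finitely many functionals of pure type $k+3$. Let $\mathcal C$ be the countable set of functionals definable from them in $T+\mathsf{ips}+\mu$. Let $\mathcal S$ be the least collection of continuous functionals such that:

- $\mathcal S$ contains $\mathcal C$ and $\mathrm{Ct}_j$ for all $j\le k+1$;
- $\mathcal S$ is closed under application;
- $\mathcal S$ contains every infinite sequence of its elements of one type.

**Lemma 5.1.** *For each type $X$, the set of sequences $(Y(d_i))_{i}$ with $Y\colon X\to\mathbb N$ in $\mathcal S$ is boldface $\Sigma^1_{k+1}$.*

*Proof.* A functional is in $\mathcal S$ if and only if it is named by the root of a countable well-founded tree, labelled by types and names, of the following kind. Each leaf carries a name from a fixed list for $\mathcal C$, or a name satisfying $\mathrm{Tot}_j$ for some $j\le k+1$. Each other label arises from those of its children by application or by forming a sequence. These last conditions are arithmetical, as is reading off the values at the $d_i$. The conditions on leaves and well-foundedness are $\Pi^1_k$. ∎

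Fix a non-principal ultrafilter on $\mathbb N$, and let "almost all" refer to it. Define a logical relation $x^n\Rightarrow x$ between sequences in $\mathrm{Ct}$ and elements of $\mathcal S$:

- At ground types, $x^n=x$ for almost all $n$.
- At products and finite sequences, the relation holds componentwise, with lengths agreeing for almost all $n$.
- $F^n\Rightarrow F$ if $F\in\mathcal S$ and $F^n(x^n)\Rightarrow F(x)$ whenever $x^n\Rightarrow x$.

The relation is unaffected by changing a sequence on a small set of indices. Call $x$ *stable* if the constant sequence $x$ is related to $x$.

We use the following diagonal choice twice. Suppose that for each $\ell\geq\ell_0$ the set $B_\ell$ contains almost all $n$. Let $\ell(n)$ be the largest $\ell\in[\ell_0,\ell_0+n]$ with $n\in B_\ell$, if there is one. Then $n\in B_{\ell(n)}$ for almost all $n$, and $\ell(n)$ exceeds any given bound for almost all $n$.

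**Lemma 5.2.** *The given functionals of type $k+3$, and all elements of $\mathrm{Ct}_j$ for $j\le k+1$, are stable.*

*Proof.* Write $x^n\rightsquigarrow x$ if $x$ has a representative such that, for each compact $p$ below it, $x^n\in V_p$ for almost all $n$. Constant sequences have this property. By continuity,

$$F^n\rightsquigarrow F\ \text{ and }\ x^n\rightsquigarrow x\quad\text{imply}\quad F^n(x^n)=F(x)\text{ for almost all }n.\tag{4}$$

We show by induction that $\Rightarrow$ implies $\rightsquigarrow$ at pure types up to $k+2$, and that the converse holds up to $k+1$. The lemma then follows from (4). Type 0 is clear. The converse at each type follows from (4) and the forward implication one type below.

Let $F^n\Rightarrow F$ at type $j+1\le k+2$. Consider the join of all steps $p\mapsto v$ such that $F$ and almost all $F^n$ are constantly $v$ on $V_p$. It suffices to show that this join is total.

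Let $\beta$ name $x\in\mathrm{Ct}_j$, and let $F$ be constantly $v$ on $V_{\beta[\ell_0]}$. Suppose the join is undefined on the element named by $\beta$. Then for each $\ell\ge\ell_0$, almost all $F^n$ take a value other than $v$ on $V_{\beta[\ell]}$. Diagonal choice gives $x^n\rightsquigarrow x$ with $F^n(x^n)\ne v$ for almost all $n$. But $x^n\Rightarrow x$ by the induction hypothesis, a contradiction. ∎

**Lemma 5.3.** *Every element of $\mathcal C$ is stable.*

*Proof.* The constants of $T$ are stable and application preserves stability, as for any logical relation. The $\mu$-rule preserves stability, since a search at a given argument inspects finitely many values. By Lemma 5.2 it remains to treat $\mathsf{ips}$. After shifting $\varepsilon$, we need only consider $\mathsf{ips}_0$.

Let $\varepsilon^n\Rightarrow\varepsilon$ and $q^n\Rightarrow q$, with outcomes $G^n$ and $G$. Call a related pair $s^n\Rightarrow s$ of finite sequences of fixed length *bad* if $G^n(s^n)\ne G(s)$ for almost all $n$.

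Every bad pair has a bad one-step extension. Otherwise we would have

$$\lambda x.G^n(s^n*x)\ \Rightarrow\ \lambda x.G(s*x),$$

the right-hand side being in $\mathcal S$. Applying the selection functions then gives $c^n\Rightarrow c$, and by (1) the extension by $c^n$ and $c$ is bad after all.

So a bad pair yields infinite sequences $\alpha^n$ and $\alpha$ whose initial segments of each large length form a bad pair. By closure under sequences, $\alpha\in\mathcal S$. By continuity of $q$, we have $G([\alpha](\ell))=q(\alpha)$ for large $\ell$. Hence for each large $\ell$, almost all $n$ satisfy $G^n([\alpha^n](\ell))\ne q(\alpha)$. Choose $\ell(n)$ diagonally, put $s^n=[\alpha^n](\ell(n))$, and let

$$\gamma^n=s^n*\mathsf{ips}_{\ell(n)}(\varepsilon^n)(q^n_{s^n}).$$

For each $i$ we have $\gamma^n(i)=\alpha^n(i)$ for almost all $n$, so $\gamma^n\Rightarrow\alpha$. Yet $q^n(\gamma^n)\ne q(\alpha)$ for almost all $n$. This contradicts $q^n\Rightarrow q$.

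Thus no pair is bad. The $i$-th component of $\mathsf{ips}_0(\varepsilon)(q)$ is $\varepsilon_i(\lambda x.G(s*x))$, where $s$ lists the earlier components. So the components are related, by induction on $i$. ∎

**Theorem 5.4.** *Let $k\ge1$. No realizer of the shift at $k+1$ is definable in $T+\mathsf{ips}+\mu$ from functionals of level at most $k+3$. In particular, the provably recursive functional $\mathsf{dpq}^{k+1}$, of level $k+4$, is not in $\mathcal T_k$.*

*Proof.* Suppose that a realizer $\mathsf D$ lies in $\mathcal C$, for some choice of the given functionals. Take $A\subseteq\mathbb N^{\mathbb N}$ which is $\Pi^1_{k+1}$ but not boldface $\Sigma^1_{k+1}$. By Kreisel's representation theorem [11, 12], there is a decidable predicate $P$ of $T$ with

$$y\in A\iff\forall x\in\mathrm{Ct}_{k+1}\,\exists m\ P_y(x,m).$$

We may assume that $m$ is unique when it exists. For $y\in A$ call it $m_y(x)$, and put $Y_y(x)=\mathsf{inl}\,m_y(x)$.

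Some $Y_y$ lies outside $\mathcal S$. Otherwise, by Lemma 2.4, $y\in A$ would hold exactly when some $Y\in\mathcal S$ returns a correct witness at every $d_i$. By Lemma 5.1, $A$ would then be $\Sigma^1_{k+1}$. Fix $y\in A$ with $Y_y\notin\mathcal S$, and define

$$\kappa^n_x(c)=\begin{cases}n&\text{if }c(m_y(x))=n\\0&\text{otherwise,}\end{cases}\qquad q^n(Y)=\begin{cases}n&\text{if }Y(d_i)\in\{Y_y(d_i),\mathsf{inr}\,n\}\text{ for all }i<n\\0&\text{otherwise.}\end{cases}$$

These satisfy the conditions of Definition 3.1 for $I=\{n\}$. Hence $\mathsf D(P_y,\kappa^n,q^n)=n$ for all $n$.

We have $\kappa^n\Rightarrow\mathbf 0$. Indeed, let $x^n\Rightarrow x$ and $c^n\Rightarrow c$. Since $P_y$ is stable, $m_y(x^n)=m_y(x)$ for almost all $n$. So $c^n(m_y(x^n))$ is almost always the fixed number $c(m_y(x))$, and therefore differs from $n$.

We also have $q^n\Rightarrow\mathbf 0$. If $Y^n\Rightarrow Y$, then $Y\in\mathcal S$, so $Y(d_i)\ne Y_y(d_i)$ for some $i$. For almost all $n$ we have $n>i$ and $Y^n(d_i)=Y(d_i)\neq\mathsf{inr}\,n$. So $q^n(Y^n)=0$ for almost all $n$.

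By Lemma 5.3, $\mathsf D(P_y,\kappa^n,q^n)=\mathsf D(P_y,\mathbf 0,\mathbf 0)$ for almost all $n$. This is a contradiction. ∎

### 5.2. Models of the equations

Bergstra [5] showed that the continuous functionals are maximal among the type structures closed under Kleene computability that omit the quantifier $\exists^2$. Our equations single them out. We use the fact [10] that $\mathrm{Ct}_{j+1}$ consists of all sequentially continuous functions on $\mathrm{Ct}_j$. Here $F_n\to F$ means that the map sending $0^n*(i+1)*\gamma$ to $F_n$, and $0^\infty$ to $F$, is in $\mathrm{Ct}$.

**Theorem 5.5.** *Let $\mathfrak A$ be an extensional model of $T$ over $\mathbb N$ which contains all functions $\mathbb N\to\mathbb N$ and is closed under the $\mu$-rule. If $\mathfrak A$ contains a solution of* (ips) *at $X=\mathbb N$ and of* (dpq) *at every $k$, then $\mathfrak A=\mathrm{Ct}$.*

*Proof.* It suffices to treat pure types. Searching through names shows that $\mathrm{Ct}_2\subseteq\mathfrak A_2$.

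A discontinuous element of $\mathfrak A_2$ would define $\exists^2$, by Grilliot's trick [8]. It would then define the functional $q$ which is $1$ on eventually zero sequences and $0$ elsewhere. Take $\varepsilon_n(f)=f(0)$. Since $q_x=q$ for all $x$, equation (ips) makes $\mathsf{ips}_0(\varepsilon)(q)$ a constant sequence $v^\infty$ with $v=q(v^\infty)$. This is impossible, so $\mathfrak A_2=\mathrm{Ct}_2$.

Suppose that $\mathfrak A$ and $\mathrm{Ct}$ agree up to level $j+1\ge2$. The map representing a convergent sequence in $\mathrm{Ct}_{j+1}$ has level $j+1$, so it lies in $\mathfrak A$. Its composite with any element of $\mathfrak A_{j+2}$ is in $\mathfrak A_2$, and is therefore continuous. Hence $\mathfrak A_{j+2}\subseteq\mathrm{Ct}_{j+2}$.

Conversely, let $\varphi$ be any name of $\Phi\in\mathrm{Ct}_{j+2}$. Then (3) is true. Given $\alpha,h,g$, define $q(Y)$ by searching for the first $i$ at which one of the following holds, taking the first that applies:

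- $Y(d_i)=\mathsf{inr}\,r$, in which case return $r$;
- $Y(d_i)=\mathsf{inl}\,n$ with $\neg P_\alpha(d_i,n)$, in which case return $0$;
- $i$ codes a pair with $C_{\alpha,h}(\sigma,m)$, in which case return $g(\sigma,m)$.

The search succeeds by Lemma 2.4 and (3). So $q$ is in $\mathfrak A$, as a function of $Y$ and its parameters. If $g$ satisfies the condition in the definition of a transfer, then $q$ maps $I$-good functionals into $I$.

Apply $\mathsf{dpq}^j_0$, transported to the retract $W_j$, to $P_\alpha$, $\kappa$ and $q$. These arguments are continuous, so by Theorem 3.3 the solution in $\mathfrak A$ has the same value as the one in $\mathrm{Ct}$. Thus $\mathfrak A$ contains a transfer for $\varphi$.

It also contains $L$ and $\Phi^*$, which have level at most $j+1$, and it contains $\mathsf{mod}$ by the $\mu$-rule. The proof of Theorem 4.4 used $\mathsf{ips}$ only through its equation and the continuity of type 2 functionals. Hence $\Phi\in\mathfrak A$. ∎

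## 6. Summary of Results

Each of the following extensions of $T$ defines only provably recursive functionals. The table shows how far each defines all of them. The first row is due to Spector and Howard, with the failure witnessed by the fan functional. The remaining rows are Theorems 4.5 and 5.4.

| Extension of $T$ | Complete up to level | First fails at level |
|---|---|---|
| $\mathsf{eps}$, with or without $\mathsf{mod}$ | $2$ | $3$ |
| $\mathsf{ips}+\mathsf{mod}$ | $4$ | $5$ |
| $\mathsf{ips}+\mathsf{mod}+\mathsf{dpq}^k$, for $k\ge2$ | $k+3$ | $k+4$ |
| $\mathsf{ips}+\mathsf{mod}+{}$all $\mathsf{dpq}^k$ | every level | none |

Our definability results are equalities in $\mathrm{Ct}$. We have not determined the weakest theory in which they can be verified. They also use $\mathsf{mod}$, which is not majorizable, whereas modified bar recursion exists in the majorizable functionals [4]. It remains open to give an intrinsic description of the functionals definable from $\mathsf{ips}$ alone, and of those in $T+\mathsf{ips}+\mathsf{mod}$ above level 4.
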